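\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\surf}{\mathbf S}
\newcommand{\gms}{\mathbf S^{\lambda}}
\newcommand{\M}{\mathbf M}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\Db}{\mathcal D^b}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\FQuad}{FQuad}
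\DeclareMathOperator{\FHur}{FHur}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rel}{Rel}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Connectivity of Stab of Graded Gentle Algebras]{Connectivity of Spaces of Stability Conditions of Graded Gentle Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of stability conditions of a homologically smooth and proper graded gentle algebra is $(m-3)$-connected, where $m$ is the number of open marked points of its surface. This holds for every genus and every grading, and the bound is optimal for every $m$. In particular, the principal component is the whole space when $m\ge3$, and it is simply connected when $m\ge4$. On the way we obtain the same optimal bound for framed Hurwitz spaces of degree $m$.
\end{abstract}

\maketitle
\tableofcontents
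\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

\section{Introduction}
Bridgeland \cite{B} attached to a triangulated category a complex manifold of stability conditions. The local structure of this manifold is linear. The basic global questions are whether it is connected, whether it is simply connected, and what its higher homotopy groups are.

For categories attached to surfaces, components of this manifold have been identified with moduli spaces of quadratic differentials \cite{BS,HKK,KQ,BMQS,CHQ}. Lu-Qiu-Wu \cite{LQW} study the case of graded skew-gentle algebras. Their statements concern a principal component of the exchange graph and of the stability space. They leave open whether there are other components, and what the topology of the principal one is.

In this paper we treat these questions for graded gentle algebras, in all genera at once. We show that the homotopy groups of the whole stability space vanish in a range determined by the number of marked points alone.

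\subsection{Topological Fukaya categories and graded gentle algebras}
Let $\gms$ be a graded marked surface with $m$ open marked points, at least one on each boundary component. Haiden-Katzarkov-Kontsevich \cite{HKK} defined its topological Fukaya category $\cF(\gms)$. The derived category of any connected, homologically smooth and proper graded gentle algebra $\Lambda=\mathbf kQ/I$ has this form \cite{LP}, with
\[
m=2|Q_0|-|Q_1|.
\]
This includes all connected gentle algebras of finite global dimension. By \cite{HKK} and Takeda \cite{T}, the space $\Stab\cF(\gms)$ is the moduli space $\FQuad(\gms)$ of framed quadratic differentials with exponential singularities.

This description does not by itself give the topology. The space is contractible for discs and annuli \cite{HKK}, and finite-type components are contractible in general by Qiu-Woolf \cite{QW}. King-Qiu \cite{KQ} proved simple connectedness of the principal component for the 3-Calabi-Yau categories of unpunctured surfaces. In positive genus there are also negative results. Chang-Haiden-Schroll \cite{CHS} showed that for $m=2$ the braid group need not act transitively on full exceptional sequences. Chen-Huang-Qiu-Yu \cite{CHQY} found non-contractible stability spaces coming from strata in genus one. To our knowledge, neither the connectedness nor the simple connectedness of $\Stab\cF(\gms)$ was known for any fixed $m$ and arbitrary genus.

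\subsection{Exceptional sequences and Hurwitz spaces}
By \cite{CHS}, full exceptional sequences in $\cF(\gms)$ come from branched covers of a disc of degree $m$. This leads to the \emph{framed Hurwitz space} $\FHur(\surf)$. Its points are meromorphic functions of degree $m$ with prescribed pole orders and arbitrary finite branching, together with a Teichm\"uller framing by $\surf$. Its quotient by the mapping class group is a Hurwitz space. That space maps to the moduli space $\mathfrak M_{g,b}$ of curves of genus $g$ with nonzero tangent vectors at $b$ marked points, namely the poles.

Bianchi \cite{Bi} asked how highly connected such forgetful maps are. He proved that this one is a homotopy equivalence when $m\ge 2g+b-1$. Our first result has no condition on the genus.

\begin{theorem}[Theorem \ref{thm:hur}]\label{thm:A}
For $m\ge2$, the space $\FHur(\surf)$ is $(m-3)$-connected. Equivalently, the map from the Hurwitz space to $\mathfrak M_{g,b}$ is $(m-2)$-connected.
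\end{theorem}

The statement about $\pi_0$ is a form of the lifting theorem of Hilden and Berstein-Edmonds \cite{BE}. The statement about $\pi_1$ is related to the theory of covering moves, cf.~\cite{Ap}. The homological stability theorems of Landesman-Levy \cite{LL} and Ma \cite{Ma} concern a different regime, in which the genus is large compared with the degree.

\subsection{Quadratic differentials and stability conditions}
Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
For $m\ge3$, the space $\Stab\cF(\gms)\cong\FQuad(\gms)$ is $(m-3)$-connected.
\end{theorem}

Neither theorem can be improved as a function of $m$. For each $m\ge2$ there is a surface for which both spaces are homotopy equivalent to a wedge of infinitely many spheres of dimension $m-2$ (Example \ref{ex:sharp}). The two lowest degrees already have the following consequences.

\begin{corollary}[Corollary \ref{cor:main}]
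If $m\ge3$, the exchange graph of all finite hearts of $\cF(\gms)$ is connected. In particular, a connected gentle algebra of finite global dimension with $2|Q_0|-|Q_1|\ge3$ is silting-connected. If $m\ge4$, the orbifold fundamental group of the unframed moduli space of quadratic differentials is the graded mapping class group of $\gms$.
\end{corollary}

The last statement is analogous to Salter's theorem \cite{Sa} on strata of abelian differentials with many simple zeros.

The proof of Theorem \ref{thm:B} has two parts. For homology, we write $\FQuad(\gms)/\CC$ as the zero locus of a section of the dual Hodge bundle over a contractible space. A Fourier-Sato type argument (cf.~\cite[\S3.7]{KS}) transfers the problem to strata of holomorphic \emph{abelian} differentials, where it is solved by moving zeros horizontally. For the fundamental group, we cut flat surfaces along straight lines and use the connectivity of a complex of exceptional arcs. That connectivity is proved together with Theorem \ref{thm:A}.

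\subsection{Contents}
\begin{itemize}
\item Section \ref{sec:pre}: we fix notation and state the results that we quote.
\item Section \ref{sec:zero}: we describe both moduli spaces as zero loci and give the optimality example.
\item Section \ref{sec:hur}: we study the complex of ordered arc systems and prove Theorem \ref{thm:A}.
\item Section \ref{sec:stab}: we prove Theorem \ref{thm:B} and its corollary.
\end{itemize}

\section{Preliminaries}\label{sec:pre}
The field $\mathbf k$ is algebraically closed of characteristic zero. Homology and cohomology have integer coefficients, and $H_c^*$ is sheaf cohomology with compact supports. A space is $(-1)$-connected if it is nonempty. A map is $k$-connected if its homotopy fibres are $(k-1)$-connected.

\subsection{Marked surfaces and arc systems}
A \emph{marked surface} $\surf$ is a compact connected oriented surface of genus $g$ with $b\ge1$ boundary components, together with a set $\M\subset\partial\surf$ of open marked points, $k_i\ge1$ of them on the $i$-th component. We put
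\[
m=\sum_i k_i,\qquad \rho=2g+b-1,\qquad n=\rho+m-1,
\]
and we always assume $m\ge2$. For Hurwitz spaces we also allow a finite set $\Q$ of interior punctures, which is not counted in $\rho$ or $n$. A \emph{grading} $\lambda$ is a line field on $\surf$.

An \emph{arc} is an isotopy class of simple paths in $\surf\setminus\Q$ with endpoints in $\M$. It is a \emph{loop} if its endpoints coincide. A set $\sigma$ of arcs is a \emph{non-separating system} if it has representatives that are disjoint away from $\M$ and have connected complement.

The ends of $\sigma$ at a marked point are linearly ordered, from right to left for someone walking towards the point. They divide a neighbourhood of the point into corners. The \emph{first corner} is the one preceding all the ends. Let $\surf_\sigma$ be the surface cut along $\sigma$, marked by the $m$ first corners. Let $u(\sigma)$ be the number of its boundary components that contain no first corner. We call $\sigma$ \emph{admissible} if $u(\sigma)=0$. In that case $\surf_\sigma$ is a marked surface, it inherits any grading of $\surf$, and
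\[
m(\surf_\sigma)=m,\qquad \rho(\surf_\sigma)=\rho-|\sigma|.
\]

\begin{definition}
A non-separating system is \emph{ordered} if it has no loops and admits a total order that induces the given order at every marked point. The nonempty ordered systems are the simplices of a simplicial complex $W(\surf)$.
\end{definition}

Ordered systems correspond to exceptional sequences, cf.~\cite{CHS}. For $m=2$, $W(\surf)$ is the disordered arc complex of Harr-Vistrup-Wahl \cite{HVW}.

An ordered system is admissible. Indeed, a boundary component without a first corner would give a cyclic sequence of arcs, each following the previous one. Moreover, let $\sigma$ be admissible and $\tau\in W(\surf_\sigma)$. Then $\tau$ is also a simplex of $W(\surf)$. Since $\surf_{\sigma\cup\tau}=(\surf_\sigma)_\tau$, the system $\sigma\cup\tau$ is admissible, and it is ordered if $\sigma$ is.

\subsection{Quadratic differentials and stability conditions}
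Let $C$ be a compact Riemann surface and $D=\{p_1,\dots,p_b\}\subset C$. We consider nowhere vanishing holomorphic quadratic differentials $\varphi$ on $C\setminus D$ such that $e^{-u_i}\varphi$ is meromorphic at $p_i$, for some principal part $u_i$ with a pole of order exactly $k_i$. The real blow-up of $C$ at $D$ is a marked surface. Its open marked points are the directions in which $u_i\to+\infty$, and it is graded by the horizontal foliation. The completion of the metric $|\varphi|$ is a flat surface with $m$ conical points, all of infinite angle.

The space $\FQuad(\gms)$ parametrizes such pairs $(C,\varphi)$ together with an isotopy class of isomorphisms of graded marked surfaces from $\gms$ to the blow-up, cf.~\cite[\S2]{HKK} and \cite[\S5]{LQW}. Such an isomorphism includes a homotopy class of homotopies between the two line fields. Hence rescaling gives a free action of $\CC$.

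\begin{theorem}[{\cite{HKK}, \cite[Theorem 2]{T}}]\label{thm:HKK}
The space $\FQuad(\gms)$ is a complex manifold of dimension $n$, with the periods of $\sqrt\varphi$ as local coordinates. It is homeomorphic to $\Stab\cF(\gms)$.
\end{theorem}

Let $B_0\subset\FQuad(\gms)$ be the locus without horizontal saddle connections. Let $B_2\supset B_0$ be the locus with at most one horizontal saddle connection and no recurrent trajectory. By a \emph{strip} we mean a maximal horizontal strip of finite height. Its middle trajectory represents an arc. The following facts are in \cite[\S\S2, 5, 6]{HKK} and \cite[\S5]{CHQ}. For (3), which goes back to \cite[Proposition 5.8]{BS}, see \cite[Proposition 5.3]{CHQ} and \cite[Proposition 5.2]{LQW}.

\begin{proposition}\label{prop:walls}
\begin{enumerate}
\item $B_0$ is open and dense, and every point has a rotation in $B_0$. A point of $B_0$ has $n$ strips, whose arcs cut $\surf$ into $m$ discs. The components of $B_0$, called chambers, correspond to S-graphs and their finite hearts. Periods are global coordinates on each chamber.
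\item A point of $B_2\setminus B_0$ has $n-1$ strips, and these persist in a neighbourhood. It lies on a wall between two chambers whose S-graphs differ by a flip and whose hearts differ by a simple tilt.
\item Every path with endpoints in $B_0$ is homotopic, relative to its endpoints, to a path in $B_2$.
\end{enumerate}
\end{proposition}

\subsection{Topological tools}
We use three standard facts.
\begin{itemize}
\item[(T1)] Let $U$ be an open subset of the total space of a fibre bundle. If $U$ meets every fibre in a contractible set, then its projection to the base is a weak equivalence \cite[Lemma 2.2]{W}.
\item[(T2)] In a finite connected graph with first Betti number $r$, the sets of edges whose removal leaves the graph connected form a matroid of rank $r$. The associated simplicial complex is $(r-2)$-connected \cite{Bj}. Any two bases are related by a sequence of exchanges of single elements.
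\item[(T3)] Let $Y\subset X$ be simplicial complexes. Suppose that some simplices of $X\setminus Y$ are declared \emph{bad}, so that a simplex without bad faces lies in $Y$, and the union of two bad faces of a simplex is bad. For bad $\sigma$, let $L_\sigma$ consist of those $\tau$ in the link of $\sigma$ for which all bad faces of $\sigma\cup\tau$ lie in $\sigma$. If $X$ is $k$-connected and each $L_\sigma$ is $(k-\dim\sigma)$-connected, then $Y$ is $k$-connected \cite[Corollary 2.2]{HV}.
\end{itemize}

\section{Moduli spaces as zero loci}\label{sec:zero}

\subsection{The equations}
Let $f$ be a meromorphic function on $C$ with polar divisor $\sum k_ip_i$. We mark the real blow-up of $C$ at $D$ by the $m$ directions in which $f\to+\infty$.

\begin{definition}
The \emph{framed Hurwitz space} $\FHur(\surf)$ parametrizes pairs $(C,f)$, with $|\Q|$ distinct punctures in $C\setminus D$, together with an isotopy class of isomorphisms of marked surfaces from $\surf$ to the blow-up.
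\end{definition}

It is a complex manifold of dimension $n+|\Q|$. By the Riemann-Hurwitz formula, $f$ has $n$ critical points in $C\setminus D$, counted with multiplicity.

If $g=0$ and $b+|\Q|\le2$, then $\FHur$ and $\FQuad$ are affine spaces, parametrized by polynomials or Laurent polynomials, cf.~\cite[\S6]{HKK}. We exclude these cases in this subsection.

Let $\cT$ be the Teichm\"uller space of $(C,D\cup\Q)$. Let $A$ be the space of points of $\cT$ equipped with principal parts $u=(u_i)$ of orders exactly $k_i$, and with a refinement of the Teichm\"uller marking to a framing of the blow-up by $\surf$. The refinements form a torsor under the group $\ZZ^b$ of fractional boundary twists. Turning the leading coefficient of $u_i$ once around $0$ performs the $i$-th generator. Choose local coordinates $z$ at the $p_i$ continuously over the contractible space $\cT$. We obtain
\begin{equation}\label{eq:A}
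A\cong\cT\times\CC^b\times\CC^{m-b},\qquad u_i=e^{t_i}z^{-k_i}+\sum_{0<l<k_i}a_{il}z^{-l}.
\end{equation}
For $\omega\in H^0(C,K_C)$ put
\[
R(\omega)=\sum_i\Res_{p_i}(u_i\omega).
\]

Now let $\Q=\varnothing$ and let $\lambda$ be a grading. Choose a smooth nowhere vanishing section $\varphi_0$ of $K_C^{\otimes2}$ on $C\setminus D$ that is meromorphic near $D$ and whose horizontal line field is homotopic to $\lambda$. Put
\[
P(\omega)=\frac1{2\pi\mathrm i}\int_C\omega\wedge\frac{\bar\partial\varphi_0}{\varphi_0}.
\]
Two choices of $\varphi_0$ differ by a factor $e^w$ with $w$ smooth on $C$. So $P$ does not depend on the choice. It is a continuous function on the Hodge bundle $\Omega\cT$, linear on each fibre.

We decompose the complement of the zero section of $\Omega\cT$ into finitely many \emph{strata}, according to the orders of $\omega$ at the $p_i$ and the orders $\mu_1,\dots,\mu_j\ge1$ of its other zeros $z_1,\dots,z_j$. We call these the \emph{free zeros}. A stratum is a complex manifold of dimension $2g-1+b+j$, with period coordinates in $H^1(C,\Sigma;\CC)$, where $\Sigma=D\cup\{z_1,\dots,z_j\}$.

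\begin{lemma}\label{lem:period}
On each stratum, $P(\omega)=\int_\delta\omega$ for a locally constant class $\delta\in H_1(C,\Sigma)$. The coefficient of $z_l$ in $\partial\delta$ is $2\varepsilon\mu_l$, for a sign $\varepsilon$ independent of $l$.
\end{lemma}
\begin{proof}
The function $h=\varphi_0/\omega^2$ is nowhere zero on $C\setminus\Sigma$ and meromorphic near $D$. We may take $\varphi_0$ holomorphic near the free zeros, so that $h$ has a pole of order $2\mu_l$ at $z_l$. We have $\omega\wedge\bar\partial\varphi_0/\varphi_0=\omega\wedge d\log h$. The class of $d\log h/2\pi\mathrm i$ in $H^1(C\setminus\Sigma)$ is integral, hence locally constant along the stratum. Let $\delta$ be its Poincar\'e dual. Cut $C$ along a representative of $\delta$, so that $\log h$ becomes single-valued, and apply Stokes' theorem. With the appropriate orientation of $\delta$ this gives $P(\omega)=\int_\delta\omega$. Finally $\partial\delta=\pm\operatorname{div}h$.
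\end{proof}

In particular $P$ is holomorphic on the open stratum, and therefore everywhere. Thus $R$ and $R+P$ are holomorphic sections of the dual Hodge bundle over $A$.

\begin{proposition}\label{prop:zero}
The space $\FHur(\surf)$ is a principal $\CC$-bundle over $\{R=0\}\subset A$. The space $\FQuad(\gms)$ is a principal $\CC$-bundle over
\[
Z:=\{R+P=0\}\subset A.
\]
In particular, $Z$ is a complex manifold of dimension $n-1=\dim A-g$.
\end{proposition}
\begin{proof}
The first statement is the Mittag-Leffler theorem. For the second, let $\chi_i$ be a cut-off function equal to $1$ near $p_i$. A quadratic differential with principal parts $u$ and line field homotopic to $\lambda$ has the form $\varphi_0\exp(\sum\chi_iu_i-w)$, with $w$ smooth on $C$. The choice of $w$ modulo $2\pi\mathrm i\ZZ$ is fixed by the homotopy of line fields. Such a section is holomorphic on $C\setminus D$ exactly when
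\[
\bar\partial w=\frac{\bar\partial\varphi_0}{\varphi_0}+\sum_iu_i\,\bar\partial\chi_i .
\]
By Serre duality and Stokes' theorem, a solution exists if and only if $R+P=0$. The solutions then form a torsor under $\CC$.

This identifies $\FQuad(\gms)$, as a set, with an analytic space all of whose components have dimension at least $n$. We check that the topologies agree. After a rotation, it is enough to do this near a point of $B_0$. In a sector around an open marked point, a primitive of $\sqrt\varphi$ is asymptotic to $2\sqrt\varphi/du_i$, locally uniformly in the parameters. Hence a horizontal trajectory joining open marked points persists under small deformations in the analytic space. Nearby differentials therefore have the same $n$ strips and lie in the same chamber. Their periods are holomorphic, because $\sqrt\varphi$ decays exponentially towards the conical points. So the periods give a locally injective holomorphic map to $\CC^n$. By the dimension bound this map is open, and the topologies agree.
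\end{proof}

\subsection{Small genus and an example}
For Hurwitz spaces without punctures, the next lemma is due to Bianchi \cite{Bi}.

\begin{lemma}\label{lem:RR}
If $\rho\le m$, then $\FHur(\surf)$ and $\FQuad(\gms)$ are contractible.
\end{lemma}
\begin{proof}
The hypothesis says that $\sum(k_i-1)\ge2g-1$. So no nonzero $\omega$ vanishes to order at least $k_i-1$ at every $p_i$. Dually, the linear map $\CC^{m-b}\to H^0(C,K_C)^\vee$ given by the coefficients $a_{il}$ in \eqref{eq:A} is surjective. Both zero loci are therefore affine bundles over $\cT\times\CC^b$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $g=1$ and $k_i=1$ for all $i$, so that $b=m$. Let $\lambda$ be the restriction of a constant line field on the torus. We may take $\varphi_0=dz^2$, so $P=0$. Both moduli spaces are then homotopy equivalent to
\[
\{t\in\CC^m\mid e^{t_1}+\dots+e^{t_m}=0\}.
\]
For $m=2$ this is an infinite union of parallel lines. For $m\ge3$, its quotient by diagonal translations is the maximal abelian cover of the complement of $m$ generic hyperplanes in $\mathbb P^{m-2}$. By Hattori \cite{H}, that cover is homotopy equivalent to the $(m-2)$-skeleton of the cubical tiling of $\RR^{m-1}$. In both cases we obtain a wedge of infinitely many $(m-2)$-spheres. Related genus one phenomena appear in \cite{CHS,CHQY}.
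\end{example}

\section{Ordered arc systems and Hurwitz spaces}\label{sec:hur}
In this section $\surf$ may have punctures, and there is no grading.

\subsection{Thimbles}
Fix a point $(C,f)$ of $\FHur(\surf)$. We use the translation structure given by $df$. Consider a simple critical point that is not a puncture. Two horizontal rays leave it in the direction of increasing $\Re f$. If neither ray meets another critical point or a puncture, we call their union a \emph{thimble}. Its \emph{height} is the constant value of $\Im f$ on it.

Near a marked point $f$ is injective, and the rays arriving there are ordered by height. So a thimble joins two distinct marked points, and any non-separating set of thimbles is ordered.

A generic horizontal ray in the direction of decreasing $\Re f$ meets no thimble, and it ends on one of the $m$ boundary segments between marked points. Hence
\begin{equation}\label{eq:pieces}
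\text{every component of the complement of the thimbles contains a boundary segment.}
\end{equation}
In particular, distinct thimbles are not isotopic.

For $\sigma\in W(\surf)$, let $U_\sigma\subset\FHur(\surf)$ be the open set on which every arc of $\sigma$ is represented by a thimble. Put $U_\varnothing=\FHur(\surf)$.

\begin{lemma}\label{lem:cutH}
The space $U_\sigma$ is weakly equivalent to $\FHur(\surf_\sigma)$.
\end{lemma}
\begin{proof}
Let $a$ be the last arc of $\sigma$ in a compatible total order, with endpoints $x$ and $y$. The other arcs precede $a$ at common endpoints. So they form an ordered system $\tau$ in $\surf_a$. By induction, it suffices to give a weak equivalence from $U_\sigma$ to $U_\tau\subset\FHur(\surf_a)$.

Cut $C$ along the thimble representing $a$, and let $w$ be its critical value. Each of the two new sides consists of two rays over $w+\RR_{\ge0}$. Glue these two rays to each other. We obtain a point $(C',f')$ of $U_\tau$ with two distinguished rays over $w+\RR_{\ge0}$, ending at $x$ and $y$. Conversely, slitting $C'$ along these rays and regluing crosswise recovers $(C,f)$ and its framing.

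Thus $U_\sigma$ is the open subset of $U_\tau\times\CC$ defined by two conditions on $w$:
\begin{itemize}
\item the closed ray $w+\RR_{\ge0}$ has lifts ending at $x$ and at $y$ that avoid critical points and punctures;
\item $\Im w$ exceeds the heights of those thimbles of $\tau$ that end at $x$ or $y$.
\end{itemize}
For fixed $(C',f')$, these conditions define a plane or an upper half-plane, with finitely many closed rays $w_l+\RR_{\le0}$ removed. This set is contractible, so (T1) applies.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $k\le\rho-2$, and assume that $\FHur(\surf_\sigma)$ is $k$-connected for all $\sigma\in W(\surf)$. Then $\FHur(\surf)$ is $k$-connected if and only if $W(\surf)$ is $k$-connected.
\end{proposition}
\begin{proof}
Write $F=\FHur(\surf)$.

\textbf{Step 1: counting thimbles.} The $n$ critical values, with multiplicity, and the values at the punctures define a holomorphic map $F\to\operatorname{Sym}^{n+|\Q|}\CC$. It has discrete fibres, and source and target have the same dimension. Decompose the target into Fox-Neuwirth cells. Such a cell records the occupied horizontal lines in order, and the sequence of multiplicities on each line. A line carrying $N$ values at $l$ distinct positions contributes $2N-l-1$ to the real codimension of the cell.

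If $N=l$, the rightmost value on the line comes from a puncture or gives a thimble. So at most $N-1=2N-l-1$ critical values on this line fail to give a thimble. If $N>l$, at most $N\le2N-l-1$ fail. Hence a point over a cell of codimension $c$ has at least $n-c$ thimbles.

A path within one cell is induced by an isotopy of $\CC$ preserving the oriented horizontal foliation. This isotopy lifts to the covers. So the set of arcs represented by thimbles is locally constant over each cell.

The preimages of the cells are semianalytic. Choose a locally finite subanalytic triangulation of $F$ compatible with them. It makes $F$ a PL manifold \cite{SY}. For an open simplex $\kappa$, let $W_\kappa\subset W(\surf)$ be the complex of non-separating sets of thimbles at a point of $\kappa$. Since the sets $U_\sigma$ are open, $W_\kappa\subset W_{\kappa'}$ whenever $\kappa$ is a face of $\kappa'$.

Let $\kappa$ have codimension $c$. Then it lies over a cell of codimension at most $c$. The graph dual to its thimbles is connected and has at least $n-c$ edges. By \eqref{eq:pieces} it has at most $m$ vertices. Its first Betti number is thus at least $\rho-c$. By (T2),
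\begin{equation}\label{eq:local}
W_\kappa\text{ is }(\rho-c-2)\text{-connected.}
\end{equation}

\textbf{Step 2: a correspondence.} Let $\kappa^*$ be the closed dual cell of $\kappa$, which is a disc of dimension $c$. Put
\[
Y=\bigcup_\kappa\kappa^*\times W_\kappa\ \subset\ Y^+=\bigcup_\kappa\kappa^*\times\operatorname{Cone}(W_\kappa).
\]
The projection $Y^+\to F$ is a homotopy equivalence. We obtain $Y^+$ from $Y$ by adding the pieces $\kappa^*\times\operatorname{Cone}(W_\kappa)$ in order of increasing $c$. Each piece is contractible, and is attached along
\[
\bigl(\partial\kappa^*\times\operatorname{Cone}(W_\kappa)\bigr)\cup\bigl(\kappa^*\times W_\kappa\bigr)\cong S^{c-1}*W_\kappa .
\]
By \eqref{eq:local} this join is $(\rho-2)$-connected. Hence $Y\to F$ is $(\rho-1)$-connected.

On the other hand, $Y=\bigcup_\sigma K_\sigma\times\sigma$, where $K_\sigma$ is the union of the cells $\kappa^*$ with $\kappa\subset U_\sigma$. The complex $K_\sigma$ is a deformation retract of $U_\sigma$, so it is $k$-connected by Lemma \ref{lem:cutH}. Induction over the skeleta of $W(\surf)$ shows that $Y\to W(\surf)$ is $(k+1)$-connected. Both projections from $Y$ are therefore $(k+1)$-connected, and the claim follows.
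\end{proof}

\subsection{Connectivity}
We use Proposition \ref{prop:compare} in both directions. It first carries Lemma \ref{lem:RR} over to the arc complex. There we can remove marked points one at a time, and then we carry the result back.

\begin{theorem}\label{thm:W}
The complex $W(\surf)$ is $\min\{m-3,\rho-2\}$-connected.
\end{theorem}
\begin{proof}
We use induction on $\rho-m$. If $\rho\le m$, then $\FHur(\surf)$ and all $\FHur(\surf_\sigma)$ are contractible by Lemma \ref{lem:RR}. So $W(\surf)$ is $(\rho-2)$-connected by Proposition \ref{prop:compare}.

Let $\rho\ge m+1$. We must show that $W(\surf)$ is $(m-3)$-connected. Add a marked point $y$ to $\partial\surf$, and call the result $\surf^+$. By induction $W(\surf^+)$ is $(m-3)$-connected. The systems with no arc ending at $y$ form the subcomplex $W(\surf)$.

The orders at the marked points generate a partial order on each simplex of $W(\surf^+)$. Call a simplex \emph{bad} if all its minimal arcs end at $y$. A vertex ending at $y$ is bad, so a simplex without bad faces lies in $W(\surf)$. A minimal arc of the union of two faces is minimal in one of them, so the union of two bad faces is bad.

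Let $\sigma$ be a bad simplex of dimension $p$. We claim that $\tau$ in the link of $\sigma$ belongs to $L_\sigma$ exactly when all its ends lie in first corners of $\sigma$ at points of $\M$. If $e\in\tau$ ends at $y$, or follows an arc of $\sigma$ at some marked point, then $\sigma\cup\{e\}$ is bad. Conversely, suppose neither happens for any $e\in\tau$. Then any face of $\sigma\cup\tau$ that meets $\tau$ has a minimal arc in $\tau$, so it is not bad. This proves the claim. Note also that if $\tau$ is ordered and ends in first corners, then $\sigma\cup\tau$ is ordered, by placing $\tau$ before $\sigma$.

It follows that $L_\sigma=W(\surf')$, where $\surf'$ is $\surf^+_\sigma$ with the marked point $y$ forgotten. If this leaves a boundary component without marked points, we replace that component by a puncture. Since $\sigma$ is admissible, at most one component is lost. Hence $\surf'$ has $m$ marked points, and
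\[
\rho-p-2\le\rho(\surf')<\rho .
\]
We have $\rho(\surf')-2\ge m-3-p$. So by induction $L_\sigma$ is $(m-3-p)$-connected. Now (T3) finishes the proof.
\end{proof}

\begin{theorem}\label{thm:hur}
The space $\FHur(\surf)$ is $(m-3)$-connected.
\end{theorem}
\begin{proof}
We fix $m$ and use induction on $\rho$. For $\rho\le m$ this is Lemma \ref{lem:RR}. For $\rho>m$, apply Proposition \ref{prop:compare} with $k=m-3$, together with Theorem \ref{thm:W}.
\end{proof}

For $\Q=\varnothing$, the mapping class group of $\surf$ relative to the boundary acts freely and properly on $\FHur(\surf)$, and $\mathfrak M_{g,b}$ is its classifying space. So $\FHur(\surf)$ is the homotopy fibre of the map in Theorem \ref{thm:A}. This gives the second formulation there.

\section{Connectivity of spaces of stability conditions}\label{sec:stab}
In this section $\gms$ is a graded marked surface without punctures.

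\begin{theorem}\label{thm:main}
If $m\ge3$, then $\Stab\cF(\gms)\cong\FQuad(\gms)$ is $(m-3)$-connected.
\end{theorem}

We treat homology first and then the fundamental group.

\subsection{Homology via abelian differentials}
We need the real Rel deformations of a translation surface $X$ with labelled zeros and marked points. Assign a real number $v_z$ to each such point $z$. Consider the path in period coordinates that keeps absolute periods fixed and adds $t(v_{z'}-v_z)$ to the period of every path from $z$ to $z'$, for $0\le t\le1$. This path lifts to the stratum if and only if the period of every horizontal saddle connection of $X$ stays nonzero along it, see \cite{MW} and \cite[\S6]{BSW}. We denote its endpoint by $\Rel_v(X)$. The domain of $\Rel$ is open, and $\Rel$ is continuous on it. For fixed $X$, the allowed $v$ form a convex set containing $0$.

\begin{lemma}\label{lem:rel}
Let $\cH\subset\Omega\cT$ be a stratum with $j$ free zeros, and let $r\ge0$. Let $V\subset\cH\times(\CC^*)^r$ be the open set on which
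\[
\Re\bigl(P(\omega)+w_1+\dots+w_r\bigr)<0 .
\]
Then the pair $(\cH\times(\CC^*)^r,V)$ is $(j+r-1)$-connected.
\end{lemma}
\begin{proof}
Let $\gamma$ be a map from a disc of dimension $q<j+r$ that sends the boundary into $V$. We deform it into $V$, keeping the boundary in $V$. Label the free zeros continuously over the disc.

Call a point \emph{blocked} if all $w_i$ are real and every free zero is joined to $D$ by a chain of horizontal saddle connections. These $j$ chains are linearly independent in $H_1(C,\Sigma)$, since their boundaries are. Their periods are real. So the blocked points lie in a countable union of submanifolds of real codimension $j+r$. After a small perturbation, $\gamma$ avoids them.

A vector $(v,v')\in\RR^j\times\RR^r$ moves a point $(X,w)$ to $(\Rel_v(X),w+v')$, where $v$ is extended by zero on $D$. Call the vector \emph{good} at $(X,w)$ if $\Rel_v(X)$ is defined, no segment $[w_i,w_i+v_i']$ contains $0$, and the moved point lies in $V$. By Lemma \ref{lem:period}, the move changes $\Re(P+\sum w_i)$ by
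\[
2\varepsilon\sum_l\mu_lv_l+\sum_iv_i' .
\]
Hence the good vectors at a given point form a convex set. A given vector is good on an open set of points, and $0$ is good on $V$.

Every unblocked point has a good vector. If some $w_i$ is not real, take $v_i'$ very negative and all other entries zero. Otherwise, let $J\neq\varnothing$ be the set of free zeros not joined to $D$ by horizontal chains. Take $v_l=-\varepsilon L$ on $J$, with $L$ large, and all other entries zero. This does not change the period of any horizontal saddle connection, so the move is defined, and it ends in $V$.

A partition of unity now gives a continuous choice of good vectors over the disc that vanishes on its boundary. Multiplying it by $t\in[0,1]$ gives the required homotopy.
\end{proof}

\begin{proposition}\label{prop:homology}
If $m\ge3$, then $\FQuad(\gms)$ is nonempty and connected, and
\[
H_i(\FQuad(\gms))=0\qquad\text{for }0<i\le m-3.
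\]
\end{proposition}
\begin{proof}
If $g=0$, then $\rho\le m$ and Lemma \ref{lem:RR} applies. So let $g\ge1$. By Proposition \ref{prop:zero} we may replace $\FQuad(\gms)$ by $Z$. Put $N=\dim A=3g-3+b+m$. Let $\cE\to A$ be the pull-back of the Hodge bundle, and consider the closed subset
\[
\cE^+=\{(a,\omega)\in\cE\mid\Re\bigl(R(\omega)+P(\omega)\bigr)\ge0\}.
\]
We compute $H_c^*(\cE^+)$ in two ways.

\textbf{Step 1: projection to $A$.} Over $A\setminus Z$ the fibres of $\cE^+$ are closed half-spaces, whose compactly supported cohomology vanishes. Over $Z$ we have a complex vector bundle of rank $g$. The Thom isomorphism and Poincar\'e duality on $Z$ give
\begin{equation}\label{eq:FS}
H_c^{2N-i}(\cE^+)\cong H_c^{2(N-g)-i}(Z)\cong H_i(Z).
\end{equation}
The zero section $A\cong\RR^{2N}$ is closed in $\cE^+$. We will show that
\begin{equation}\label{eq:vanish}
H_c^q(\cE^+\setminus A)=0\qquad\text{for }q>2N-m+2.
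\end{equation}
The long exact sequence then gives $H_c^{2N-i}(\cE^+)\cong H_c^{2N-i}(A)$ for $i\le m-3$. By \eqref{eq:FS}, this proves the proposition.

\textbf{Step 2: projection to $\Omega\cT$.} By \eqref{eq:A} we have $\cE\cong\Omega\cT\times\CC^m$. For a stratum $\cH$, put $\cE^+_\cH=\cE^+\cap(\cH\times\CC^m)$. The strata give a finite filtration by closed subsets. So it suffices to prove the vanishing \eqref{eq:vanish} for each $\cE^+_\cH$. Let $\nu_i$ be the order of $\omega$ at $p_i$ on $\cH$, and let $j$ be the number of free zeros.

Suppose that $\nu_i<k_i-1$ for some $i$. Then $R(\omega)$ is a nonconstant affine function of the coefficient $a_{i,\nu_i+1}$. The fibres of $\cE^+_\cH\to\cH$ are homeomorphic to closed half-spaces, so $H_c^*(\cE^+_\cH)=0$.

Suppose now that $\nu_i\ge k_i-1$ for all $i$. Let $I=\{i\mid\nu_i=k_i-1\}$ and $r=|I|$. Then
\[
R(\omega)=\sum_{i\in I}w_i,\qquad w_i=c_i(\omega)e^{t_i},
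\]
where $c_i(\omega)\ne0$ is the leading coefficient of $\omega$ at $p_i$. Through the functions $w_i$, the manifold $\cH\times\CC^m$ is the product of $\CC^{m-r}$ with a covering space of $\cH\times(\CC^*)^r$. The complement of $\cE^+_\cH$ is the preimage $\widetilde V$ of $V$. By Lemma \ref{lem:rel}, the pair $(\cH\times\CC^m,\widetilde V)$ is $(j+r-1)$-connected. Poincar\'e duality gives
\[
H_c^q(\cE^+_\cH)\cong H_{2(2g-1+b+j+m)-q}(\cH\times\CC^m,\widetilde V)=0
\]
for $q>4g-2+2b+2m+j-r$. Since $\omega$ has $2g-2$ zeros,
\[
j\le2g-2-\sum_i\nu_i\le2g-2-m+r .
\]
So the group vanishes for $q>6g-4+2b+m=2N-m+2$, as required.
\end{proof}

\subsection{Cutting along lines}
A \emph{line} on a flat surface is an embedded complete geodesic that avoids the conical points and tends to open marked points at both ends. It need not be horizontal. For a non-separating system $\sigma$, let $G_\sigma$ be the space of points of $\FQuad(\gms)$ equipped with disjoint lines representing the arcs of $\sigma$. For $\sigma\subset\sigma'$ there are forgetful maps
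\[
G_{\sigma'}\to G_\sigma\to G_\varnothing=\FQuad(\gms).
\]
We call $\sigma$ \emph{realizable} if $G_\sigma\ne\varnothing$.

\begin{lemma}\label{lem:cutQ}
Let $m\ge3$, and let $\sigma$ be admissible and realizable. Then $G_\sigma$ is weakly equivalent to $\FQuad(\gms_\sigma)$. Moreover, $\sigma\cup\tau$ is realizable for every $\tau\in W(\surf_\sigma)$. In particular, all ordered systems are realizable.
\end{lemma}
\begin{proof}
We recall the shape of a flat surface at infinity, cf.~\cite[\S2]{HKK}. Outside the compact core there is one region for each open marked point. The straight rays escaping through it have an asymptotic direction $\psi$, which runs through all of $\RR$.

A closed Euclidean half-plane in the regular part determines a marked point and a normal direction $\psi$. Half-planes exist for every marked point and every $\psi$. For fixed data they form a nested family, parametrized by an open half-line. Two half-planes at the same marked point with $|\psi-\psi'|<\pi$ always meet. In all other cases they become disjoint when both are pushed far enough outwards.

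Fix a grading of each arc $a\in\sigma$. A line representing $a$ then has a phase $\theta_a\in\RR$. The asymptotic direction of each of its ends is $\theta_a$ plus a constant depending only on the graded arc and the end. For disjoint lines, these directions are weakly increasing in the order at each marked point. So $\theta=(\theta_a)$ lies in the convex set $\Theta_\sigma\subset\RR^\sigma$ defined by inequalities
\begin{equation}\label{eq:theta}
\theta_{a'}-\theta_a\ge\text{constant},
\end{equation}
one for each corner at which an end of $a'$ immediately follows an end of $a$.

Given a point of $G_\sigma$, cut along its lines and attach a half-plane to each of the $2|\sigma|$ sides. Since $\sigma$ is admissible, the result $X'$ is a point of $\FQuad(\gms_\sigma)$. The marked points of the new half-planes, and their order at each marked point, are prescribed by $\sigma$. Their directions are prescribed by $\theta$. The inequalities \eqref{eq:theta} say exactly that consecutive directions differ by at least $\pi$.

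Conversely, take any $X'\in\FQuad(\gms_\sigma)$ and $\theta\in\Theta_\sigma$, and choose disjoint half-planes with the prescribed data. Remove their interiors and glue their boundaries in pairs. This gives a point of $G_\sigma$. Each gluing involves one real shear parameter.

Thus $G_\sigma$ is an $\RR^\sigma$-bundle over an open subset of an $\RR^{2|\sigma|}$-bundle on $\FQuad(\gms_\sigma)\times\Theta_\sigma$. The fibre coordinates of the latter are the positions of the half-planes. The open subset meets every fibre in a nonempty set that is stable under increasing the coordinates. Such a set is contractible. By (T1), $G_\sigma$ is weakly equivalent to $\FQuad(\gms_\sigma)\times\Theta_\sigma$. Since $\Theta_\sigma$ is convex, this proves the first statement.

By Proposition \ref{prop:homology}, $\FQuad(\gms_\sigma)$ is never empty. So the argument also shows that an admissible system $\sigma$ is realizable if and only if $\Theta_\sigma\neq\varnothing$. A point of $\Theta_\sigma$ extends to $\Theta_{\sigma\cup\tau}$: give the arcs of $\tau$ very negative and widely spaced phases, increasing in a compatible total order. The last statement is the case $\sigma=\varnothing$.
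\end{proof}

The strips of a flat surface need not include an ordered system, because all their non-separating arcs may be loops. The next lemma deals with this. Two loops are \emph{linked} if they have the same base point and their ends alternate there. Call a non-separating system \emph{elementary} if it is a single arc that is not a loop, or a linked pair of loops. Elementary systems are admissible.

\begin{lemma}\label{lem:elem}
Assume $\rho\ge3$. Let $\mathbb T$ be a set of $n$ disjoint arcs cutting $\surf$ into $m$ discs.
\begin{enumerate}
\item Any $n-1$ arcs of $\mathbb T$ include an elementary system.
\item Call two elementary systems in $\mathbb T$ \emph{adjacent} if both lie in an admissible subsystem of $\mathbb T$ with at most four arcs. Then any two elementary systems in $\mathbb T$ are joined by a chain of adjacencies.
\end{enumerate}
\end{lemma}
\begin{proof}
By (T2), applied to the dual graph, the non-separating subsets of $\mathbb T$ form a matroid of rank $\rho$. A basis cuts $\surf$ into a disc, so it is admissible. We make three observations about non-separating systems.
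\begin{itemize}
\item[(a)] Adding an arc merges two boundary components or splits one. So it changes $u$ by at most one.
\item[(b)] Let $\sigma$ lie in a basis $\beta$, with $u(\sigma)>0$. Since $\beta\setminus\sigma$ cuts $\surf_\sigma$ into a disc, one of its arcs joins an unmarked boundary component to a different component. Adding this arc lowers $u$ by one.
\item[(c)] If $\sigma$ consists of loops, then $u(\sigma)$ is the corank over $\ZZ/2$ of the matrix recording which pairs are linked. Indeed, this matrix is the intersection form of a regular neighbourhood of $\sigma$, and each component of the neighbourhood has exactly one boundary circle meeting $\partial\surf$.
\end{itemize}
A basis with one arc removed has $u\le1$, by (a). If it contained no elementary system, then (c) would give $u=\rho-1\ge2$. So it contains one. This proves (1).

For (2), note that two bases related by an exchange share an elementary system. So it suffices to treat elementary systems $\sigma,\sigma'$ lying in one basis. Suppose first that they are not disjoint linked pairs. Then $\sigma\cup\sigma'$ is obtained from one of them by adding at most one arc. By (a) and (b), they are adjacent.

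Now let $\sigma,\sigma'$ be disjoint linked pairs. If a loop of $\sigma$ is linked with a loop of $\sigma'$, these two loops form an elementary system adjacent to both. Otherwise $\sigma\cup\sigma'$ is admissible by (c).
\end{proof}

\subsection{The fundamental group}
\begin{proposition}\label{prop:pi1}
If $m\ge4$, then $\FQuad(\gms)$ is simply connected.
\end{proposition}
\begin{proof}
We fix $m$ and use induction on $\rho$. By Lemma \ref{lem:RR} we may assume $\rho\ge m+1\ge5$. The space $F=\FQuad(\gms)$ is connected by Proposition \ref{prop:homology}. Let $\widetilde F\to F$ be its universal cover. We will construct a continuous section over $B_2$. By Proposition \ref{prop:walls}(3), this implies that every loop in $F$ is null-homotopic.

Let $\sigma\ne\varnothing$ be admissible and realizable. By Lemma \ref{lem:cutQ} and induction, $G_\sigma$ is simply connected. So $G_\sigma\to F$ lifts to $\widetilde F$, and a lift is determined by its value at one point. For two such systems $\sigma\subset\sigma'$, composition with $G_{\sigma'}\to G_\sigma$ is a bijection between the sets of lifts.

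\textbf{Step 1: ordered systems.} The sets of lifts form a local system on $W(\surf)$. By Theorem \ref{thm:W}, this complex is simply connected. So we can choose lifts $s_\tau\colon G_\tau\to\widetilde F$ for all $\tau\in W(\surf)$, compatible with the forgetful maps.

\textbf{Step 2: elementary systems.} Let $\sigma$ be elementary and realizable. For a vertex $e$ of $W(\surf_\sigma)$, the system $\sigma\cup\{e\}$ is admissible, and it is realizable by Lemma \ref{lem:cutQ}. Let $s_\sigma$ be the lift of $G_\sigma$ that agrees with $s_e$ on $G_{\sigma\cup\{e\}}$.

If $\{e,e'\}$ is an edge of $W(\surf_\sigma)$, then $s_e$ and $s_{e'}$ agree on the nonempty space $G_{\sigma\cup\{e,e'\}}$. So $e$ and $e'$ give the same lift. Since $\rho(\surf_\sigma)\ge3$, the complex $W(\surf_\sigma)$ is connected by Theorem \ref{thm:W}. Hence $s_\sigma$ does not depend on $e$. When $\sigma$ is a single arc, it is the lift chosen in Step 1.

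\textbf{Step 3: adjacent systems.} Let $\sigma,\sigma'$ be elementary subsystems of an admissible realizable system $\sigma''$ with at most four arcs. Since $\rho(\surf_{\sigma''})\ge1$, the complex $W(\surf_{\sigma''})$ has a vertex $e$. This is also a vertex of $W(\surf_\sigma)$ and of $W(\surf_{\sigma'})$. On the nonempty space $G_{\sigma''\cup\{e\}}$, both $s_\sigma$ and $s_{\sigma'}$ agree with $s_e$. Since $G_{\sigma''}$ is connected, they agree on all of $G_{\sigma''}$.

\textbf{Step 4: the section.} Let $X\in B_0$. The middle trajectories of its strips are disjoint lines, whose arcs form a set $\mathbb T$ as in Lemma \ref{lem:elem}. Each elementary $\sigma\subset\mathbb T$ gives a point of $G_\sigma$. Applying $s_\sigma$ gives a point of $\widetilde F$ over $X$. By Step 3 and Lemma \ref{lem:elem}(2), this point does not depend on $\sigma$. We obtain a continuous section $s$ over $B_0$.

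Let $X\in B_2\setminus B_0$. Its $n-1$ strips persist in a neighbourhood, which meets $B_0$. By Lemma \ref{lem:elem}(1), their arcs include an elementary system $\sigma$. Then $s_\sigma$ defines a continuous section on this neighbourhood, and it agrees with $s$ at the points of $B_0$. Since $B_0$ is dense, these local sections agree on overlaps. So $s$ extends continuously over $B_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and consequences}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:HKK} it suffices to consider $\FQuad(\gms)$. For $m=3$, the statement is Proposition \ref{prop:homology}. For $m\ge4$, it follows from Propositions \ref{prop:homology} and \ref{prop:pi1} and the Hurewicz theorem.
\end{proof}

Let $\Gamma$ be the graded mapping class group of $\gms$, that is, the group of isotopy classes of its automorphisms as a graded marked surface. The unframed moduli space is the orbifold $[\FQuad(\gms)/\Gamma]$.

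\begin{corollary}\label{cor:main}
Let $m\ge3$.
\begin{enumerate}
\item The exchange graph of S-graphs on $\gms$ is connected, and so is the exchange graph of finite hearts of $\cF(\gms)$.
\item If $\cF(\gms)\cong\Db(\Lambda)$ for a gentle algebra $\Lambda$ of finite global dimension, then any two basic silting objects are related by a sequence of irreducible mutations.
\item The map $[\FQuad(\gms)/\Gamma]\to B\Gamma$ is $(m-2)$-connected. In particular, it is an isomorphism on homology in degrees at most $m-3$, and on fundamental groups when $m\ge4$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:walls}, any two chambers are related by a sequence of flips. Let a finite heart be given, and send all its simples to $\mathrm i\in\CC$. The resulting stability condition has no semistable object of integer phase. So its flat surface has no horizontal saddle connection, and the heart belongs to a chamber. This proves (1).

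Statement (2) follows from (1) by the Koenig-Yang bijection between basic silting objects and finite hearts, which is compatible with mutation \cite{KY}. Statement (3) holds because the homotopy fibre of the map is $\FQuad(\gms)$.
\end{proof}

\begin{remark}
The moduli space attached in \cite{LQW} to a graded marked surface with binary is a quotient of $\FQuad(\gms)$, where $\gms$ is the underlying graded marked surface. It is therefore connected, and equal to its principal component, as soon as there are three open marked points, counting those on binaries. We make no claim here about the whole stability space of a skew-gentle algebra.
\end{remark}

\end{document}
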